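# Infinite knowledge gaps and the decidability of consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordination under imperfect information is undecidable, but the known proofs rely on objectives or observations designed for the purpose. We study binary consensus among processes that send everything they know, when the possible sequences of lost messages are given by a finite automaton.

We prove a dichotomy for all fault models that are closed under renaming processes and removing losses. If all groups of processes that can be cut off have the same size and lose no messages internally, then solvability is decidable, for consensus and for every other ω-regular decision task. In every other model, consensus is undecidable for safety automata and $\Sigma^1_2$-complete for Büchi automata. In particular, the general distributed synthesis problem reduces to consensus among three processes that lose at most two messages per round.

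## 1. Introduction

The designer of a distributed system would like to describe its environment, state its task, and let a program decide whether the task can be achieved. When the components have different information, no such program exists, as shown by Peterson and Reif [1] and by Pnueli and Rosner [2]. Much subsequent work has sought the cause. For fixed architectures, Finkbeiner and Schewe [3] traced it to information forks. For games on graphs, Berwanger and Mathew [4] traced it to *knowledge gaps*, the intervals during which the state is not common knowledge. If all gaps are finite, synthesis is decidable for observable ω-regular objectives.

Their article closes with a question that they attribute to Muscholl and Walukiewicz: do the mechanisms behind undecidability occur in natural distributed systems, or can they be excluded on principled grounds?

A natural test case is the problem that motivated the study of common knowledge in computing: agreement over unreliable links. Each process starts with a bit, and all must decide on the same one of these bits. The objective is fixed, bandwidth is unlimited, and a process observes only the messages it receives. The sole parameter is the *message adversary* [5], the set of sequences of losses that may occur.

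Santoro and Widmayer [6] showed that $n$ processes cannot reach consensus if any $n-1$ messages may be lost in each round. Coulouma, Godard, and Peters [7] gave an effective criterion for adversaries that choose the losses of each round freely from a fixed set. For two processes, arbitrary adversaries have been classified, provided that the two messages of a round are never both lost [8, 9]. Beyond these cases there are exact characterisations, combinatorial for closed adversaries [10] and topological in general [11], but they are not decision procedures. To our knowledge, decidability was open for adversaries given by finite automata.

In this article we settle the question for every fault model that treats the processes symmetrically and always permits fewer losses. A group of processes is *isolated* in a round if it receives nothing from outside. A fault model is *rigid* if all isolated groups have the same size and never lose a message among their own members. We obtain three results.

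1. In a rigid model, it is decidable whether an ω-regular decision task is solvable under an ω-regular adversary, and a protocol can be constructed.
2. In every other model, solvability of consensus is undecidable for adversaries given by safety automata.
3. In these same models, the problem is $\Sigma^1_2$-complete for deterministic Büchi automata. Some solvable instances admit no computable protocol.

Every model for two processes is rigid. For $n\ge3$, the criterion gives the following borders.

| Faults permitted in each round | Decidable exactly when |
|---|---|
| at most $k$ messages are lost | $k\le n-2$ |
| at most $k$ processes fail to send some messages | $k\le1$ |
| at most $k$ processes fail to receive some messages | $k\le1$ |
| each process misses at most $k$ messages | $k\le1$ |
| one process fails either to send or to receive some messages | never |

The closest earlier undecidability results vary something that we keep fixed. In asynchronous systems, task solvability is decidable for one crash [12] and undecidable for two [13, 14], with the task as input. Synthesis under message adversaries has been studied with a temporal specification as input [15, 16]. In the consensus games of Berwanger and van den Bogaard [17], also used in [4], the input prescribes the observations. From these games we take the idea of encoding a computation as a chain of indistinguishable plays. Our third result has a topological analogue in the work of Debs and Saint Raymond [18] on the projective complexity of connectedness.

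Three ideas carry the proofs. First, uncertainty about the past can last forever only inside an isolated group. In a rigid model such a group learns nothing new, so indistinguishability of infinite plays is definable in monadic second-order logic. Second, in any other model an isolated group can observe a change in its situation, and the time of this change acts as a counter. Third, a finite automaton can combine this counter with the tree of histories to reproduce the configuration graph of a machine with a stack and a counter.

## 2. Basic notions

### 2.1. Message adversaries

Let $N=\{1,\dots,n\}$ be the set of processes, with $n\ge2$. A *pattern* is a set $g$ of pairs $(q,p)$ of distinct processes, listing the messages lost in a round. Process $p$ *hears* $q$ if $(q,p)\notin g$. In particular, it always hears itself. We write $o$ for the empty pattern. Two patterns *agree on* $I\subseteq N$ if they lose the same messages addressed to members of $I$.

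A *fault model* is a nonempty set $D$ of patterns, closed under subsets and under permutations of $N$. An *adversary* is a set $L\subseteq D^\omega$. It is *closed* if it is closed in the product topology. The closed ω-regular adversaries are those given by safety automata.

A *play* consists of an input profile $x=(x_p)_{p\in N}$, counted as round $0$, followed by a sequence in $D^\omega$. A *history* is a finite prefix of a play. The *view* of $p$ in round $0$ is $(p,x_p)$. Its view in round $t>0$ consists of its name and the views in round $t-1$ of the processes it hears.

When comparing two plays, we write $I_t$ for the set of processes whose views in round $t$ coincide. Thus, for $t>0$,

$$p\in I_t \iff p \text{ hears the same set in round } t \text{ of both plays, and this set lies in } I_{t-1}. \tag{1}$$

If $p\in I_t$, the plays are *indistinguishable* to $p$ for $t$ rounds. We write $\pi\sim_p\pi'$ if this holds for all $t$.

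### 2.2. Tasks and protocols

A *decision task* specifies finite sets of inputs and outputs and, for each output profile, an ω-regular set of plays on which that profile is *admissible*. For *consensus*, inputs and outputs are bits. A profile is admissible if all its outputs are equal and their value occurs among the inputs.

A *protocol* is a partial function from views to outputs. A process decides at the first of its views on which this function is defined. The protocol *solves* a task under $L$ if, on every play with losses in $L$, all processes decide and their decisions are admissible. By König's lemma, a protocol that terminates on a closed set of sequences does so within a bounded number of rounds.

A consensus protocol associates to each $e\in L$ a *decision function* $\{0,1\}^n\to\{0,1\}$, which maps the inputs to the value decided under the losses $e$.

For $\emptyset\ne I\ne N$, let $C_I=(N\setminus I)\times I$. A pattern *isolates* $I$ if it contains $C_I$. A fault model is *rigid* if there is a number $j$ such that, whenever one of its patterns isolates a set $I$, we have $|I|=j$ and the pattern loses no message between members of $I$.

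**Theorem 2.1.** *Let $D$ be a fault model.*

1. *If $D$ is rigid, it is decidable whether a given decision task is solvable under a given ω-regular adversary $L\subseteq D^\omega$. If it is, a computable protocol can be constructed.*
2. *If $D$ is not rigid, solvability of consensus under adversaries $L\subseteq D^\omega$ is $\Sigma^0_1$-complete for safety automata. It is $\Sigma^1_2$-complete for Büchi automata, even deterministic ones.*

### 2.3. Tools from logic

We use three classical results.

* **Rabin [19, 20].** The monadic second-order (MSO) theory of a full finitely branching tree is decidable. If a formula is satisfied by some labelling of the tree, one can construct a finite automaton that computes such a labelling.
* **Conway [21].** Given a list of positive fractions and a positive integer, repeatedly multiply the integer by the first fraction that yields an integer, and stop if there is none. Whether this process stops is $\Sigma^0_1$-complete, that is, complete for the recursively enumerable sets.
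* **Normal form [22, Chapter 16].** The $\Sigma^1_2$ sets are those definable as $\exists X\,\forall Y\,\psi$ with set variables $X,Y$ and arithmetical $\psi$. Each has the form
$$\{k:\ \exists\xi\in\{0,1\}^\omega\ \ \forall\eta\in\mathbb N^\omega\ \ \exists t\ \ Q(k,\xi_1\dots\xi_t,\eta_1\dots\eta_t)\} \tag{2}$$
for a decidable predicate $Q$.

## 3. Uncertainty and agreement

A difference between two plays spreads until it is stopped by an isolated set. This is immediate from (1).

**Lemma 3.1.** *For any two plays, $I_t\subseteq I_{t-1}$. If $I_t=I_{t-1}$ and this set is neither $\emptyset$ nor $N$, then both patterns of round $t$ isolate it, and they agree on it.*

Let $\Sigma\subseteq D$. Two patterns are *$\Sigma$-adjacent* if they agree on a set that is isolated by some member of $\Sigma$. A set of patterns is *$\Sigma$-connected* if it is connected under this relation. The next lemma is the usual chain argument for impossibility of consensus [6, 7].

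**Lemma 3.2.** *Suppose that $\Sigma$ and $\Sigma'$ are both $\Sigma$-connected.*

1. *Any two words of $\Sigma'\Sigma^m$ are joined by a chain in $\Sigma'\Sigma^m$ with the following property. Consecutive words, appended to any common history, are indistinguishable to all members of some set isolated by a pattern of $\Sigma$.*
2. *If a protocol solves consensus on $u\Sigma'\Sigma^\omega$, then all sequences in this set have the same decision function.*

*Proof.* For the first claim we use induction on $m$. Words with the same first letter are equal if $m=0$. Otherwise they are joined by the induction hypothesis, applied with $\Sigma'=\Sigma$. If $g,g'\in\Sigma'$ agree on a set $I$ isolated by $f\in\Sigma$, then $gf^m$ and $g'f^m$ are indistinguishable to all members of $I$, by (1). Since $\Sigma'$ is connected, the claim follows.

For the second claim, choose $m$ such that all processes have decided after every word of $u\Sigma'\Sigma^m$. For fixed inputs, consecutive words of a chain give the same decision to some process, and hence to all. ∎

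To construct protocols we use a form of the universal algorithm of [11].

**Lemma 3.3.** *Consensus is solvable under $L$ if its sequences can be coloured with $1$ and $2$ so that:*

* (A) *in a sequence of colour $q$, every process hears $q$ in round $1$;*
* (B) *for every $e\in L$ there is a $t$ such that every $e'\in L$ that is indistinguishable from $e$ for $t$ rounds, to some process and for some inputs, has the colour of $e$.*

*Proof.* After round $1$, each process waits until all sequences of $L$ compatible with its view have the same colour $q$. It then decides $x_q$. By (B), this eventually happens, and $q$ is the colour of the actual sequence. By (A), the process knows $x_q$. ∎

## 4. Rigid fault models

In a rigid model, an everlasting uncertainty takes its final shape within $n$ rounds.

**Lemma 4.1.** *Let $D$ be rigid, and let $\pi,\pi'$ be plays that first differ in round $t$. Then $\pi\sim_p\pi'$ if, and only if, some set $I$ with $p\in I\subseteq I_{t+n}$ is isolated in both plays in every round after $t+n$.*

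*Proof.* Suppose that $\pi\sim_p\pi'$. The sets $I_t\supseteq I_{t+1}\supseteq\cdots$ contain $p$ and differ from $N$. They stabilise, and by Lemma 3.1 their limit has the size $j$ prescribed by rigidity. By the same lemma, a set of larger size shrinks in the next round. Hence $I_{t+n}$ is already the limit, and it is isolated in all later rounds.

Conversely, by rigidity, each member of $I$ hears exactly the set $I$ in every round after $t+n$, in both plays. By (1), its views coincide forever. ∎

*Proof of Theorem 2.1(1).* Consider the tree of all histories over $D$, and represent plays by its branches. The set $I_{t+n}$ in Lemma 4.1 depends only on rounds $t,\dots,t+n$ of the two plays. Hence the lemma gives an MSO definition of $\pi\sim_p\pi'$: either the branches coincide, or they continue from their last common node in one of finitely many ω-regular ways.

Call a partial labelling of histories by outputs *persistent* if every extension of a labelled history has the same label. Consider the following MSO statement.

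> There are persistent labellings $\lambda_1,\dots,\lambda_n$ with this property: for every play $\pi$ with losses in $L$, there is a profile $y$ admissible on $\pi$ such that, for each $p$, every play $\pi'\sim_p\pi$ has a prefix with $\lambda_p$-label $y_p$.

Here $\pi'$ ranges over all plays over $D$, whether or not its losses lie in $L$.

If a protocol solves the task, label each history with the decisions taken so far. These labellings satisfy the statement.

Conversely, suppose that such labellings exist. Let $p$ decide a value as soon as all histories that yield its current view carry this value as their $\lambda_p$-label. Take a play $\pi$ with losses in $L$, and its profile $y$. The histories that $p$ cannot distinguish from a prefix of $\pi$, and that do not carry the label $y_p$, form a prefix-closed set. If this set were infinite, König's lemma would give a play $\pi'\sim_p\pi$ without that label. So $p$ decides on $\pi$. Its decision is the label of a prefix of $\pi$, which by persistence can only be $y_p$.

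Thus the statement expresses solvability. By Rabin's theorems it is decidable and, if it holds, we can construct automata for the labellings. The resulting protocol is computable. ∎

## 5. A tree and a clock

From now on, $D$ is a fault model that is not rigid.

For intuition, take three processes. A difference noticed only by process 1 stays hidden while that process is mute. If process 2 then becomes deaf forever, it never discovers the difference, but it does know when it became deaf. So the same uncertainty about an early round occurs in infinitely many versions, indexed by a time. The next lemma provides two such phases in every model that is not rigid.

### 5.1. Two kinds of rounds

**Lemma 5.1.** *There are a number $j$ with $2\le j\le n-1$ and a set $U\subseteq D$ with the following properties. The set $P$ of all subsets of the patterns $C_J$ with $|J|=j$ is contained in $D$, and*

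* (a) *every set of size $j$ has a subset that is isolated by a pattern of $U$;*
* (b) *$U$ is $U$-connected;*
* (c) *$U\cap P=\emptyset$, and no pattern of $U$ agrees with $C_J$ on $J$, for $|J|=j$;*
* (d) *some pattern of $U$ is $U$-adjacent to $o$.*

*Proof.* If isolated sets of two sizes $i<j$ occur in $D$, let $f=C_I$ for a set $I$ of size $i$. Otherwise, all isolated sets have one size $j$, and one of them, say $J$, can lose an internal message $(r,p)$. In that case let $i=j$ and $f=C_J\cup\{(r,p)\}$.

In both cases $2\le j\le n-1$, and closure under subsets and permutations gives $P\subseteq D$ and $f\in D$. The pattern $f$ isolates a set of size $i$, and all its losses are addressed to that set. Moreover, some process misses more than $n-j$ messages under $f$, which never happens in $P$.

Let $F$ be the set of images of $f$ under permutations of $N$. Let $U$ consist of the subsets of members of $F$ that are not in $P$. Then $F\subseteq U$, and every set of size $i$ is isolated by a member of $F$. This gives (a). It also shows that two patterns are $U$-adjacent whenever they differ at only one receiver.

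For (c), suppose that $g\in U$ agrees with $C_J$ on $J$. Then all $j$ members of $J$ miss a message. At most $j$ processes miss a message under $g$, so $g=C_J\in P$, a contradiction.

A *column* is a pattern obtained from a member of $F$ by keeping only the losses of one receiver that misses more than $n-j$ messages. Columns belong to $U$ and are $U$-adjacent to $o$, which gives (d).

For (b), start from any pattern of $U$. By adding one pair at a time we reach a member of $F$, and by then deleting pairs we reach a column, without leaving $U$. Columns with the same receiver are adjacent. If $i\le n-2$, any two columns are adjacent, since some set of size $i$ avoids both receivers.

It remains to treat $i=j=n-1$. Here $n\ge4$, because for $n=3$ the pattern $f$ would also isolate a singleton. Given receivers $p\ne p'$, choose two further processes $q,r$. The pattern $\{(r,p),(q,p')\}$ involves two senders, so it is not in $P$. It is contained in both
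$$C_{N\setminus\{q\}}\cup\{(r,p)\}\quad\text{and}\quad C_{N\setminus\{r\}}\cup\{(q,p')\}.$$
These are members of $F$ with columns at $p$ and at $p'$, respectively. Hence all columns are connected within $U$. ∎

Fix $j$, $P$ and $U$ as in the lemma, and call the patterns $C_J$ with $|J|=j$ *cuts*. Since $C_I\subseteq C_J$ implies $I=J$, a pattern of $P$ isolates a set only if it is the cut of that set.

Patterns that differ in one pair are $P$-adjacent. Consequently every subset-closed part of $P$ is $P$-connected. This applies to $P$ itself and to
$$P_q=\{g\in P:\ g\text{ loses no message sent by }q\}.$$

Choose two different cuts and delete one pair from each. Call the results $a$ and $b$. They isolate no set. Every cut has at least $n-1\ge2$ pairs outside any other cut. So $a\ne b$, and no cut contains both.

Put $R=P\setminus\{a,b\}$. The only patterns of $P$ that properly contain $a$ or $b$ are cuts. Thus from every nonempty pattern of $R$ we can delete a pair and stay in $R$. It follows that $R$ is $P$-connected. It also contains all cuts.

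### 5.2. Blocks

A *site* is a pair $(s,\ell)$ consisting of an *address* $s\in\{a,b\}^*$ and a *level* $\ell\ge|s|+2$. Its *block* is the set
$$B(s,\ell)=o\,s\,R\,P^{\ell-|s|-2}\,U^\omega .$$
For $q\in\{1,2\}$ and $\ell\ge2$ we also define the *terminal*
$$T_q(\ell)=(P_q\setminus\{o\})\,P^{\ell-1}\,U^\omega .$$
The sequences of $B(s,\ell)$ *lie at* $(s,\ell)$, and those of $T_q(\ell)$ lie at $(\varepsilon,\ell)$. Sequences in $P^\omega$ have level $\infty$.

Two sites are *neighbours* if they have the same address and consecutive levels, or if they have the same level and one address extends the other by one letter. They are *close* if their levels differ by less than $n$ and their addresses have distance at most $2n$ in the tree $\{a,b\}^*$. We show that neighbours must decide alike, whereas sites that are not close can be told apart.

**Lemma 5.2.** *Suppose that a protocol solves consensus under an adversary that contains the sets named in the respective claim.*

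1. *All sequences of a block have the same decision function.*
2. *Blocks at neighbouring sites have the same decision function.*
3. *On $B(\varepsilon,\ell)\cup T_q(\ell)$, the decision function is $x\mapsto x_q$.*
4. *On $P_qP^\omega$, the decision function is $x\mapsto x_q$.*

*Proof.* By Lemmas 3.2 and 5.1(b), each set $uU^\omega$ contained in the adversary has a single decision function. Suppose that $u$ and $u'$ are indistinguishable to all members of a set $J$ of size $j$. Choose $f\in U$ isolating some $I\subseteq J$. Then $uf^\omega$ and $u'f^\omega$ are indistinguishable to the members of $I$. So $uU^\omega$ and $u'U^\omega$ have the same decision function. We refer to this observation as (†).

(1) Apply (†) along the chains that Lemma 3.2 provides in $RP^{\ell-|s|-2}$.

(2) Let $C$ be the cut containing $a$, and let $J$ be a set of size $j$ on which $a$ and $C$ agree. For $m=\ell-|s|-2\ge1$, apply (†) to $o\,s\,C\,C_J^m$ and $o\,s\,a\,C_J^m$. This links $B(s,\ell)$ to $B(sa,\ell)$. The same argument works for $b$.

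By Lemma 5.1(d), some $g\in U$ agrees with $o$ on a set $I$ isolated by some $f\in U$. Let $u$ be a prefix of length $\ell$ of a sequence in $B(s,\ell)$. The members of $I$ cannot distinguish $u\,g\,f^\omega\in B(s,\ell)$ from $u\,o\,f^\omega\in B(s,\ell+1)$.

(3) As in (1), each set $gP^{\ell-1}U^\omega$ with $g\in P_q\setminus\{o\}$ has a single decision function. Delete a pair from $g$ to obtain $g'$, and apply (†) to $gC_J^{\ell-1}$ and $g'C_J^{\ell-1}$, where $J$ avoids the receiver of that pair. When $g'=o$, the second word belongs to the prefixes of $B(\varepsilon,\ell)$. Hence the terminal and the block have one common decision function.

For $r\ne q$, choose $J$ of size $j$ with $q\in J$ and $r\notin J$. Choose $f\in U$ isolating some $I\subseteq J$. On $C_J^\ell f^\omega\in T_q(\ell)$, the views of the members of $I$ do not depend on $x_r$. So the decision function depends only on $x_q$. It must return the common value on constant input profiles, and therefore equals $x_q$.

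(4) There is a single decision function by Lemma 3.2. The sequences $C_J^\omega$ with $q\in J$ determine it as in (3). ∎

**Lemma 5.3.** *Let each of $e,e'$ belong to a block, a terminal, or $P^\omega$. Suppose that, for some inputs, they are indistinguishable to some process for $t$ rounds.*

1. *If the smaller of their levels is at most $t-n$, the levels differ by less than $n$.*
2. *If the first $k\le t$ patterns of $e$ isolate no set, then $e$ and $e'$ share their first $k-n$ patterns.*
3. *If $e$ lies at $(s,\ell)$ and $t\ge\ell+n$, then $e'$ lies at a site close to $(s,\ell)$.*

*Proof.* (1) Consider a round in which one sequence has a pattern of $P$ and the other a pattern of $U$. These patterns differ. By Lemma 5.1(c), there is no set that both isolate and on which they agree. By Lemma 3.1, the set of processes with equal views therefore shrinks in this round, unless it is already empty. If the levels differed by at least $n$, there would be $n$ such rounds among the first $t$, and $I_t$ would be empty.

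(2) A difference in round $r\le k-n$ gives $I_r\ne N$. By Lemma 3.1, the set shrinks in each further round up to $k$, and so becomes empty.

(3) By (1), the sequence $e'$ lies at a site $(s',\ell')$ with $|\ell-\ell'|<n$. In particular, both addresses are shorter than $t$. If both have length at most $n$, their distance is at most $2n$. Otherwise, apply (2) to the sequence with the longer address, using that $o$, $a$ and $b$ isolate no set. All but the last $n$ letters of that address form a prefix of the other, so the distance is again at most $2n$. ∎

## 6. Configuration graphs as adversaries

A *machine* has finitely many states, a stack, and a counter $m\in\mathbb N$. For some constant $c$, its next instruction, if there is one, is indexed by the state, the top of the stack (or its emptiness), and $\min(m,c)$. An instruction changes the state, pushes or pops at most one symbol, and changes $m$ by at most $c$.

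For each state we specify a regular set of permitted stack contents, written from the bottom up. Steps must preserve this restriction. A *component* is a connected component of the graph of configurations, with steps taken as undirected edges. Since machines are deterministic, the component of a halting configuration consists of the configurations whose runs end there.

**Proposition 6.1.** *Given a machine, one can construct a set $S$ of sites and a code $\nu$ of stack symbols by words of equal length over $\{a,b\}$. Each configuration $X$ with stack $\gamma$ is assigned a site $(\nu(\gamma),\ell(X))\in S$. There is a map from $S$ to components, sending the site of $X$ to the component of $X$, such that:*

1. *the union of the blocks at sites in $S$ is $WU^\omega$, for an effectively regular set $W\subseteq P^*$;*
2. *sites with the same component are joined by a path of neighbours in $S$;*
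3. *close sites have the same component;*
4. *if the address of a site extends $\nu(w)$ for a stack word $w$, then its component contains a configuration whose stack extends $w$.*

*Proof.* The *label* of a step consists of its instruction and the residue modulo $c+3$ of the counter before the step. Number the pairs (state, parity of stack height) from $0$ to $k-1$, and write $\iota(X)$ for the number belonging to $X$.

Put $d=2n$. Choose a multiple $h$ of $d+1$ such that $h\ge k(d+1)$ and $2^{h-d}$ exceeds the total number of stack symbols and labels. Let $\nu$ code these by words of length $h$ that already differ within their first $h-d$ letters. Extend $\nu$ to words. Then:

> (∗) If $w$ is not a prefix of $w'$, every extension of $\nu(w)$ has distance greater than $d$ from every prefix of $\nu(w')$.

For a configuration $X$ with stack $\gamma$ and counter $m$, put
$$\ell(X)=h\,(|\gamma|+m+3)+(d+1)\,\iota(X).$$
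This is a multiple of $d+1$, and it determines both $\iota(X)$ and $|\gamma|+m$.

Consider a step from $X$ to $X'$ with label $\tau$, and let $\bar\gamma$ be the longer of the two stacks. The *wire* of this step consists of a pole and two arms.

* The *pole* comprises the sites with address $\nu(\bar\gamma\tau)$ and level between $\ell(X)$ and $\ell(X')$.
* The *arm* of $X$ runs at level $\ell(X)$ along the tree, from the site of $X$ to the pole. The arm of $X'$ is defined likewise.

The summand $3$ in the definition of $\ell$ ensures that all these pairs are sites. Let $S$ consist of the sites of configurations and the sites on wires. Assign each wire to the component of its step. We check that close sites receive the same component. This proves (3) and shows that the assignment is well defined.

*Sites close to a pole.* Consider a pole at $\nu(\bar\gamma\tau)$. By (∗), any site of $S$ close to it lies on a wire with the same $\bar\gamma$ and $\tau$. Two such steps differ only in the counter, and by a multiple of $c+3$. If they are distinct, their wires are shifted against each other by at least $h(c+3)$ levels. The ends of one wire differ by less than $h(c+2)$ levels, and $h>n$. Hence a site close to a pole lies on the same wire.

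*Other sites.* Suppose that two close sites belong to the sites or arms of distinct configurations $X$ and $Y$. Let $\gamma$ and $\gamma'$ be their stacks, with $|\gamma|\le|\gamma'|$. The two levels are multiples of $d+1$, so they are equal. It follows that $\gamma\ne\gamma'$ and that the stack heights have the same parity. Therefore $\gamma'$ is not a prefix of any word $\gamma$, $\gamma\tau$ or $\gamma y\tau$, where $y$ is a stack symbol and $\tau$ a label. The first address is a prefix of the code of such a word, and the second extends $\nu(\gamma')$. This contradicts (∗).

Claim (2) holds because each wire is a path of neighbours. For (4), every address in $S$ is a prefix of some $\nu(\bar\gamma\tau)$ or $\nu(\gamma)$ from its component, and $\tau$ is not a stack symbol.

For (1), fix a label, a parity of the stack height, and a position along the wire. The corresponding sites form a set
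$$\{(\nu(\gamma)v,\ |\nu(\gamma)|+hm+c'):\ \gamma\in G,\ m\in E\}.$$
Here $\gamma$ is the shorter stack of the step, $v$ and $c'$ are fixed, $G$ is regular, and $E$ is ultimately periodic. The sites of configurations have the same form. For each of these finitely many sets, the words $o\,s\,R\,P^{\ell-|s|-2}$ form an effectively regular language. ∎

## 7. Undecidability

### 7.1. Closed adversaries

**Theorem 7.1.** *If $D$ is not rigid, solvability of consensus under closed ω-regular adversaries over $D$ is $\Sigma^0_1$-complete.*

*Proof.* A protocol for a closed adversary decides within a bounded number of rounds. We can enumerate the finite decision tables and check each one, so the problem is in $\Sigma^0_1$.

For hardness, take an instance of Conway's problem with initial integer $m_0$. Multiply all fractions by a prime larger than their denominators. This does not affect termination and makes every fraction exceed $1$. Let $M$ be a common denominator. The fraction applied to an integer depends only on its residue $i$ modulo $M$. Call it $\rho_i$, if it exists.

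We use a machine with one stack symbol.

* In state *split*, if $m\ge M$, subtract $M$ and push. If $m=i<M$, set $m$ to $\rho_i i$ and enter state *merge*$_i$, or halt if $\rho_i$ does not exist.
* In state *merge*$_i$, pop and add $\rho_iM$ to $m$. If the stack is empty, enter *split* instead.

A configuration with stack height $k$ has *value* $Mk+m$ in state *split*, and $\rho_iMk+m$ in state *merge*$_i$. Values never decrease along a run, and each value belongs to finitely many configurations.

The run from $X_0=(\textit{split},\varepsilon,m_0)$ follows Conway's process. If the process stops, every configuration in the component of $X_0$ has at most the final value, so the component is finite. If it does not stop, the run reaches configurations of unbounded level.

Apply Proposition 6.1 and put
$$L=WU^\omega\ \cup\ T_1(\ell(X_0))\ \cup\ P_2P^\omega .$$
This adversary is ω-regular. It is also closed. Indeed, there are only finitely many blocks below any given level, each of them closed, and a limit of sequences of unbounded level lies in $P_2P^\omega$. We can thus construct a safety automaton for $L$.

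Suppose that the process stops. Give colour $1$ to the terminal and to the blocks of the component of $X_0$. Give colour $2$ to all other sequences. Condition (A) of Lemma 3.3 holds by construction. For sequences of finite level, (B) follows from Lemma 5.3(3) and Proposition 6.1(3). For sequences of infinite level, it follows from Lemma 5.3(1), since the levels of colour $1$ are bounded. So consensus is solvable.

Suppose that the process does not stop, and that some protocol solves consensus under $L$ within $t$ rounds. By Lemma 5.2 and Proposition 6.1(2), all blocks of the component of $X_0$ have the decision function $x_1$. One of them has level at least $t$. Its sequences share their first $t$ patterns with sequences of $P_2P^\omega$, where the decision function is $x_2$. This is a contradiction. ∎

The theorem has an epistemic reading, by the standard link between agreement and common knowledge [23]. A fact about the inputs is common knowledge at a history if it holds at all histories of the adversary reachable by a chain of indistinguishable ones.

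Under a closed adversary, consensus is solvable exactly when, on every play, one of the facts "some input is $0$" and "some input is $1$" becomes common knowledge. Indeed, once all processes have decided on all plays, the decision is constant along chains. Conversely, common knowledge of such a fact persists, so by König's lemma it is attained on all plays by a fixed round. The processes then decide the smaller value that is commonly known to occur. Hence attaining this common knowledge is undecidable, whereas recurring common knowledge of the state of a game can be checked in nondeterministic logarithmic space [4].

### 7.2. Adversaries with a liveness condition

**Theorem 7.2.** *If $D$ is not rigid, solvability of consensus under ω-regular adversaries over $D$ is $\Sigma^1_2$-complete. Hardness holds for deterministic Büchi automata.*

*Proof.* Solvability asserts that some protocol is correct on every play with losses in $L$. Correctness on a play and membership in an ω-regular set are arithmetical. So the problem is in $\Sigma^1_2$.

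For hardness, fix $Q$ and $k$ as in (2). Call $\xi$ a *witness* if it satisfies the condition that follows $\exists\xi$. We construct an adversary under which consensus is solvable exactly when a witness exists. A protocol will have to divide the unit interval, and the place of division will give the witness.

**Names.** Let $\Delta=\{0,1,\#\}$, and let $Z\subseteq\Delta^\omega$ consist of the words with infinitely many digits. The word $\#^{\eta_1}\xi_1\#^{\eta_2}\xi_2\cdots$ in $Z$ encodes the pair $(\xi,\eta)$. A finite word is *dead* if it has a prefix $\#^{\eta_1}\xi_1\cdots\#^{\eta_t}\xi_t$ for which $Q(k,\xi_1\dots\xi_t,\eta_1\dots\eta_t)$ holds. Otherwise it is *live*.

If the digits of $w\in\Delta^*$ form the word $v$, let $[w]$ be the interval $[0.v,\ 0.v+2^{-|v|}]$, in binary notation. The *name* of a live word $w$ is the right end of $[w]$ if $w$ ends in $\#$, and the left end otherwise. The name of a dead word is the left end of $[w']$, where $w'$ is its shortest dead prefix. Names are computable and have three properties.

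* All extensions of a dead word have the same name.
* The names of all extensions of a live word $w$ lie in $[w]$.
* If $w$ is live and ends in a digit, the names of $w$ and $w\#$ are the two ends of $[w]$.

**The machine.** Identify natural numbers with words over $\Delta$ by bijective base-$3$ notation, least significant digit first. In state *read*, the machine pops a letter of $\Delta$ and prepends it to the word in the counter. To do so, it empties the counter onto the stack as copies of a scratch symbol $\bullet$. It then pops these copies, adding $3$ for each, adds the value of the letter, and returns to *read*. The permitted stacks are $\Delta^*$ in state *read* and $\Delta^*\bullet^*$ in the auxiliary states.

When the stack is empty in state *read*, the machine computes the name $\theta$ of the word in the counter. It halts in a configuration $H(\theta)$ with a fixed state, an empty stack, and a canonical code of $\theta$ in the counter. This is possible because a machine can simulate a Turing machine. It keeps one half of the tape on the stack and the other in the counter, and multiplies or divides by constants using scratch symbols. This last phase uses and permits only stack symbols outside $\Delta$.

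The run from $(\textit{read},w,0)$ ends in $H(\theta)$ for the name $\theta$ of $w$. The auxiliary loops terminate from every configuration, so more generally:

> (∗∗) If the stack of a configuration begins with a nonempty word $w\in\Delta^*$, its run ends in $H(\theta)$ for the name $\theta$ of some extension of $w$.

**The adversary.** Apply Proposition 6.1 and put
$$L=WU^\omega\ \cup\ T_1(\ell(H(0)))\ \cup\ T_2(\ell(H(1)))\ \cup\ \{o\,\nu(z):z\in Z\}.$$
Since $P$ and $U$ are disjoint, each of the four sets is recognised by a deterministic Büchi automaton. So is their union.

**A protocol yields a witness.** Suppose that a protocol solves consensus under $L$. By Lemma 5.2, the blocks of the component of $H(\theta)$ have a common decision function $\varphi_\theta$, with $\varphi_0=x_1$ and $\varphi_1=x_2$. By repeated bisection we find a sequence $\xi$ such that, for every $t$, the two ends of $[\xi_1\dots\xi_t]$ have different decision functions.

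If $\xi$ is not a witness, some $z\in Z$ with digits $\xi$ has no dead prefix. On $o\,\nu(z)$, all processes decide by some round $t$, for all inputs. Choose a prefix $w$ of $z$ that ends in a digit and satisfies $|\nu(w)|\ge t$. The blocks of $(\textit{read},w,0)$ and $(\textit{read},w\#,0)$ both begin with $o\,\nu(w)$, so they have the same decision function. But their components belong to the two ends of $[w]$. This contradicts the choice of $\xi$.

**A witness yields a protocol.** Let $\xi$ be a witness. Give a dyadic number in $[0,1]$ colour $1$ if it is at most the left end of some interval $[\xi_1\dots\xi_t]$, and colour $2$ otherwise. Then $0$ has colour $1$, and $1$ has colour $2$. If the digits of $w$ do not form a prefix of $\xi$, all dyadic numbers in $[w]$ have the same colour.

Give the component of $H(\theta)$ the colour of $\theta$, and give all remaining components colour $1$. Blocks and terminals inherit the colours of their sites.

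Call a nonempty word *settled* if the names of all its extensions have the same colour. Every $z\in Z$ has a settled prefix: either it has a dead prefix or, since $\xi$ is a witness, its digits depart from $\xi$. Give $o\,\nu(z)$ the colour determined by such a prefix.

Condition (A) of Lemma 3.3 holds by construction. For sequences of finite level, (B) follows from Lemma 5.3(3) and Proposition 6.1(3).

Finally, let $e=o\,\nu(z)$, and let $w$ be a settled prefix of $z$. No pattern of $e$ isolates a set. By Lemma 5.3(2), any $e'\in L$ that is indistinguishable from $e$ for $|\nu(w)|+n+1$ rounds begins with $o\,\nu(w)$. If $e'=o\,\nu(z')$, then $z'$ extends $w$, and the colours agree. Otherwise $e'$ lies in a block whose address extends $\nu(w)$, and the colours agree by Proposition 6.1(4) and (∗∗). Thus (B) holds, and consensus is solvable. ∎

This completes the proof of Theorem 2.1.

**Corollary 7.3.** *Let $D$ be a fault model that is not rigid.*

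1. *For solvable closed adversaries, the number of rounds needed for consensus has no computable bound in the size of the automaton.*
2. *The existence of a joint winning strategy in finite games with imperfect information and ω-regular objectives, for any number of players, reduces to solvability of consensus over $D$.*
3. *Under some ω-regular adversary over $D$, consensus is solvable, but not by a computable protocol.*

*Proof.* A computable bound would decide the problem of Theorem 7.1. The problem in (2) asks for a strategy profile all of whose plays are winning, so it lies in $\Sigma^1_2$. For (3), the existence of a computable protocol is a $\Pi^1_1$ property, and no $\Pi^1_1$ set is $\Sigma^1_2$-hard. ∎

## 8. Conclusion

Undecidability in distributed synthesis requires neither an elaborate objective nor a limit on communication. It appears for binary consensus at the smallest number of losses per round for which consensus can fail at all, as soon as there are three processes. For general ω-regular adversaries, no characterisation of solvability can have lower logical complexity than the definition itself.

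The dichotomy also shows which everlasting uncertainties are harmless for decision tasks. The processes may never attain common knowledge, and a group may be cut off forever, provided that this group can learn nothing new in the meantime. If it can observe a single further event, the time of that event suffices to simulate computation.

Three limitations remain. Our classification covers symmetric fault models, and we do not know the border for networks with an arbitrary topology. The protocols constructed for rigid models are computable, but we have not bounded their memory or message size. Finally, although the task and the fault models in the lower bounds are standard, the automata are constructed for the reduction. We do not know whether undecidability persists for adversaries described by finitely many forbidden factors.
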